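\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb R\mathrm P}
\newcommand{\sph}{\mathbb S}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\term}[1]{\medskip\noindent\textit{\textbf{#1}}.}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{corollary*}{Corollary}
\newtheorem*{mobius}{M\"obius Theorem for Surfaces}
\newtheorem*{eight}{Eight Flecnodes Theorem}
\newtheorem*{infl}{Inflection-Flecnode Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{A M\"obius Theorem for Surfaces:\\ Flecnodal Curves Via Implicit Differential Equations}
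\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\footnotesize\textbf{Abstract.}
We prove an analogue for surfaces of the three inflections theorem of M\"obius. If a smooth closed surface in $\RP^3$ is homologous to a plane modulo $2$, then every transverse plane meets its flecnodal curve at least three times, counting multiplicities. For a generic such surface this curve is at least as long as three lines. Both bounds are attained by the cubic surfaces with three real lines. We also prove that a generic tangent plane of a closed hyperbolic surface contains at least eight flecnodes, which is sharp, and that every hyperbolic region has flecnodes in its closure. These results come from a Rolle theorem for binary implicit differential equations.
\smallskip

\noindent\emph{Keywords}: flecnodal curve, M\"obius theorem, Sturm theory, implicit differential equations.
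\smallskip

\noindent MSC2020: 53A20, 53A05, 58K60, 34A09, 14P25.\par}

\section*{Introduction and Main Results}

By a theorem of M\"obius, \emph{a smooth simple closed non-contractible curve in $\RP^2$ has at least three inflections} \cite{Mobius,OTbook}. Topology alone would give one. Three is the number of real inflections of a nonsingular cubic, so no smooth curve of this class is simpler than the cubic.

V.\,I.\,Arnold asked for a theorem of this kind for surfaces in $\RP^3$ \cite{Arnold}. A cubic surface diffeomorphic to $\RP^2$ has in general four parabolic curves, and he conjectured that a generic perturbation of a plane has at least as many. D.\,Panov found a counterexample \cite{Panov1}. We show that another feature of this cubic does persist on all smooth surfaces of its homology class: its three real lines.

All surfaces in $\RP^3$ below are $C^\infty$, closed and embedded. Lengths refer to the round metric, in which a line has length $\pi$.

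\subsection{Three Flecnodes in Every Plane}

A \emph{flecnode} is a point where some real line has at least $4$-point contact with the surface. The flecnodes form the \emph{flecnodal curve} $F$. It has a natural equation, which defines the multiplicity of a flecnode on any curve drawn on the surface (\S\,\ref{basic}). For a cubic surface, $F$ is the union of the real lines.

We call a surface \emph{odd} if a generic line meets it in an odd number of points.

\begin{mobius}
Every plane transverse to an odd surface contains at least three of its flecnodes, counting multiplicities. The flecnodal curve of a generic odd surface has length at least $3\pi$.
\end{mobius}

The surface may have any genus and need not be close to a plane. Both bounds are attained by the Fermat cubic. Theorem\,\ref{th:mobius} gives the exact genericity condition and shows that the length is $3\pi$ only when $F$ consists of three lines.

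\subsection{Closed Hyperbolic Surfaces}

For surfaces all of whose points are hyperbolic, Ovsienko and Tabachnikov \cite{OT} observed that the Sturm--Hurwitz theorem governs the flecnodes of first order perturbations of the hyperboloid. The next theorem needs no closeness to the hyperboloid.

\begin{eight}
Suppose a plane is tangent to a hyperbolic surface at exactly one point, which is not a flecnode. Then it contains at least eight flecnodes, counting multiplicities. The number eight is sharp.
\end{eight}

\subsection{Inflections of Sections and the Asymptotic IDE}

The link between the theorem for curves and the theorem for surfaces is the following inequality.

\begin{infl}
Each component of a transverse plane section of a surface carries at least as many flecnodes of the surface as it has inflections, both counted with multiplicities.
\end{infl}

The inflections depend on the plane, whereas $F$ does not, and in general the two sets of points are disjoint. For a generic section the inequality comes from an identity: each flecnode has a sign, and the sum of the signs is the number of inflections (Theorem\,\ref{th:index}). On a cubic surface this identity is Segre's signed count of the real lines.

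The inequality also restricts the configurations of the flecnodal and parabolic curves: \emph{every hyperbolic region, whatever its topology, has flecnodes in its closure} (Theorem\,\ref{th:regions}). There is a version for apparent contours too (Theorem\,\ref{th:outline}).

We follow Uribe-Vargas \cite{Uribe} in viewing $F$ as the curve of inflections of the implicit differential equation (IDE) of the asymptotic curves. The inequality is then a case of an elementary Rolle theorem for binary IDE (Theorem\,\ref{th:rolle}).

{\footnotesize
\subsection{\footnotesize Earlier work and the scope of this paper}

The global results on the special points of a surface that we know of are index formulas. Panov \cite{Panov2} and Kazarian and Uribe-Vargas \cite{KU} expressed the signed numbers of godrons, hyperbonodes and ellipnodes through Euler characteristics. Uribe-Vargas \cite{Ugodron} proved that a hyperbolic disc bounded by a parabolic curve contains an odd number of hyperbonodes. Such formulas force nothing on a hyperbolic annulus or torus. The local transitions of $F$ on evolving surfaces are listed in \cite{Uribe}.

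The signed count of real lines on a cubic is due to Segre \cite{Segre}, and it was explained by Euler classes in \cite{FK,OkT}. That the leaves of an oriented foliation of a flat torus have inflections is recalled in \cite{OT}. Lemma\,\ref{lem:sections}\,$(b)$ is a form of Beltrami's classical theorem on tangent sections. The relation between parabolic points and inflections of the outline is in \cite{Koenderink}.

Our bounds concern the intersections of $F$ with planes. We give no bound on the number of components of $F$ beyond Theorem\,\ref{th:regions}, and we do not address the conjecture of \cite{OT} on the number of hyperbonodes.\par}

\medskip
\noindent\textbf{Organisation}. \textbf{Part I} (IDE): the Rolle theorem is stated in \S\,\ref{ide} and proved in \S\,\ref{ideproof}. \textbf{Part II} (surfaces): \S\,\ref{basic} fixes the notation, \S\,\ref{theorems} states the theorems, \S\,\ref{prep} contains the preparatory results and \S\,\ref{proofs} the proofs. The examples showing sharpness are in Appendix\,\ref{examples}.

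\part{A Rolle Theorem for Binary IDE}

\section{Tangencies and the Curve of Inflections}\label{ide}

A \emph{binary IDE} on a Riemannian surface is an equation $Q(v)=0$, where $Q$ is a smooth field of quadratic forms. We allow $Q$ to be defined only up to sign, and we write $Q(u,v)$ for its polar form. Put
\[C(v)=(\nabla_vQ)(v,v).\]
Let $\g$ be an immersed curve parametrised by arc length $t$, with unit tangent $e$, unit normal $n$ and geodesic curvature $k$, so that $\nabla_ee=kn$. Along $\g$ we write
\[q=Q(e),\qquad \tau=Q(e,n),\qquad c=C(e).\]
Then
\begin{equation}\label{eq:basic}
q'=c+2k\tau .
\end{equation}
On a solution curve $q\equiv0$. So, where $Q$ is nondegenerate, the geodesic inflections of a solution are the zeros of $c$.

\term{Curve of Inflections}
An \emph{inflection element} is a real tangent direction on which both $Q$ and $C$ vanish. The base points of these elements form the \emph{curve of inflections} $I$.

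Let $\sigma$ be the resultant of the binary forms $Q$ and $C$ in an orthonormal frame. It is a smooth function, defined up to sign. The set $I$ consists of the zeros of $\sigma$ at which $Q$ is not definite. We write $I(\g)$ for the sum of the orders of vanishing of $\sigma\circ\g$ at the parameters $t$ with $\g(t)\in I$.

\term{Positive Tangencies}
A \emph{tangency} of $\g$ is a zero of $q$. We write $T(\g)$ for the sum of the orders of these zeros. Both $T(\g)$ and $I(\g)$ may be infinite. A tangency is \emph{positive} if near it
\begin{equation}\label{eq:positive}
c=\mu q'+\lambda q\qquad\text{with $\mu$, $\lambda$ smooth and $\mu>0$.}
\end{equation}
A simple tangency is positive iff $q'c>0$ at it. We call it \emph{negative} if $q'c<0$.

\term{Admissible Curves}
A curve is \emph{admissible} if it is closed, or if it is a compact arc and $Q$ is definite at both of its ends.

\begin{theorem}\label{th:rolle}
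Let $\g$ be an admissible curve.

\noindent $(a)$ If all its tangencies are positive, then $I(\g)\geq T(\g)$.

\noindent $(b)$ If its tangencies are $T_+$ simple positive ones and $T_-$ simple negative ones, then $I(\g)\geq|T_+-T_-|$.
\end{theorem}

By \eqref{eq:basic}, the tangencies of a geodesic are positive. This gives the

\begin{corollary*}
For a binary IDE on $\RP^2$, every line meets the curve of inflections at least as many times as it is tangent to the directions of the equation, counting multiplicities.
\end{corollary*}

\section{Proof of the Rolle Theorem}\label{ideproof}

If $\g$ is closed, we run through it twice. This doubles all the counts, and makes $n$ and the sign of $Q$ single-valued. Let $J$ be the circle or segment of parameters. Evaluating $Q$ and $C$ on $\cos\varphi\,e+\sin\varphi\,n$, we get functions $Q(t,\varphi)$ and $C(t,\varphi)$ with $q=Q(\cdot,0)$ and $c=C(\cdot,0)$.

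In this section a \emph{pair} $(Q,C)$ is any smooth family, parametrised by $J$, of a quadratic form and a cubic form in $(\cos\varphi,\sin\varphi)$, with $Q$ definite on $\partial J$. We no longer require $C$ to be the derivative of $Q$. Inflection elements, $\sigma$ and the count $I$ are defined for pairs as before.

\term{Regular Pairs}
A pair is \emph{regular} if the following three conditions hold:
\begin{itemize}\itemsep0pt
\item $q'c\neq0$ at the zeros of $q$;
\item $Q(t,\cdot)$ is never the zero form;
\item $0$ is a regular value of $Q$ on $J\times\R/\pi\Z$.
\end{itemize}
Then $\Gamma=\{Q=0\}\subset J\times\R/\pi\Z$ is a closed $1$-manifold. We orient it by the vector field
\begin{equation}\label{eq:orientation}
(\dot t,\dot\varphi)=(-Q_\varphi,\,Q_t).
\end{equation}
The functions $\sin\varphi$ and $C$ have no common zero on $\Gamma$, and both change sign under $\varphi\mapsto\varphi+\pi$. So we get a smooth map
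\[w=\frac{\sin\varphi}{C}:\ \Gamma\longrightarrow\R\cup\{\infty\}=\RP^1 .\]

\begin{lemma}\label{lem:degree}
For a regular pair, $\deg w=\sum_{q(t)=0}\sign(q'c)$. The pair has at least $|\deg w|$ inflection elements.
\end{lemma}

\begin{proof}
The preimages of $0$ are the points $(t,0)$ with $q(t)=0$. There $\dot\varphi=q'$, so $\dot w=q'/c$. This gives the degree. The preimages of $\infty$ are the inflection elements, and a continuous map from a closed oriented $1$-manifold to a circle takes every value at least $|\deg|$ times.
\end{proof}

\begin{lemma}\label{lem:semi}
Suppose the count $I$ of a pair is a finite number $M$. Then every regular pair sufficiently $C^\infty$-close to it has at most $M$ inflection elements.
\end{lemma}

\begin{proof}
Let the inflection elements lie over $t_1,\dots,t_r$, where $\sigma$ vanishes to the orders $m_1,\dots,m_r$. Choose disjoint compact intervals $J_i$ around the points $t_i$ on which $\sigma^{(m_i)}\neq0$. By compactness, the inflection elements of a nearby pair $(\tilde Q,\tilde C)$ lie over these intervals. By Rolle's theorem, its resultant $\tilde\sigma$ has at most $m_i$ zeros in $J_i$, counting multiplicities.

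Since $\tilde Q(t,\cdot)\neq0$, there are at most two inflection elements over a given $t$. If there are two, then nearby $\tilde Q$ has two smooth simple roots $v_1$, $v_2$, and $\tilde\sigma$ is a nonvanishing multiple of $\tilde C(v_1)\,\tilde C(v_2)$. So $\tilde\sigma$ vanishes at $t$ at least to order two.
\end{proof}

\begin{lemma}\label{lem:sard}
Suppose $q'c\neq0$ at the zeros of $q$. Then the pair $(Q+\delta\sin^2\varphi,\,C)$ is regular for almost every small constant $\delta$.
\end{lemma}

\begin{proof}
The functions $q$ and $c$ do not change. At the zeros of the new form on $\varphi=0$, its $t$-derivative is $q'\neq0$. For $\varphi\neq0$, apply Sard's theorem to $Q/\sin^2\varphi$. Finally, $q$ has finitely many zeros, and over each of them the new form vanishes identically for at most one $\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem\,\ref{th:rolle}}]
We may assume that $I(\g)$ is finite. Item $(b)$ follows at once from the three lemmas.

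We prove $(a)$. Where $q\neq0$, relation \eqref{eq:positive} holds with $\mu=1$ and $\lambda=(c-q')/q$. By a partition of unity, it holds on all of $J$ for some smooth $\mu>0$ and $\lambda$.

Fix an integer $N\leq T(\g)$. We claim that $q$ is a $C^\infty$-limit of functions $\tilde q$ having only simple zeros, at least $N$ in number. Choose finitely many zeros of $q$ and, for each one, a positive integer $m$ not exceeding its order, with sum $N$. Near such a zero, say $t=0$, add if necessary a small multiple of $t^m$, so that the function becomes $t^mu(t)$ with $u(0)\neq0$. Then replace $t^m$ by $(t-\e_1)\cdots(t-\e_m)$, with distinct small $\e_i$. Cut both changes off outside a fixed neighbourhood of that zero. This produces $N$ simple zeros. Subtracting a small regular value proves the claim.

Now put
\[\tilde c=\mu\tilde q'+\lambda\tilde q,\qquad
\tilde Q=Q+(\tilde q-q)\cos^2\varphi,\qquad
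\tilde C=C+(\tilde c-c)\cos^3\varphi .\]
This pair is close to $(Q,C)$, and $\tilde q'\tilde c=\mu(\tilde q')^2>0$ at the zeros of $\tilde q$. Make it regular by Lemma\,\ref{lem:sard}. By Lemma\,\ref{lem:degree} it has at least $N$ inflection elements, so $I(\g)\geq N$ by Lemma\,\ref{lem:semi}.
\end{proof}

\part{The Flecnodal Curve of Closed Surfaces}

\section{Basic Properties of the Flecnodal Curve}\label{basic}

Let $S\subset\RP^3$ be a surface, $\nu$ a local unit normal and $Q$ the second fundamental form. A point is \emph{elliptic}, \emph{hyperbolic} or \emph{parabolic} according as $K=\det Q$ is positive, negative or zero. We apply Part I to the \emph{asymptotic IDE} $Q=0$, with the induced metric.

\begin{lemma}\label{lem:monge}
If $S$ is the graph $z=f(x,y)$ in an affine chart, and $\nu$ points to the side $z>f$, then
\[Q=\rho\,d^2f,\qquad C=\rho\,d^3f+Q\,L,\]
where $\rho$ is a positive function and $L$ is a $1$-form.
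\end{lemma}

\begin{proof}
The round connection and the flat connection of the chart have the same unparametrised geodesics. So they differ by $\theta(u)v+\theta(v)u$ for a $1$-form $\theta$. Hence $Q=\rho\,d^2f$ with $\rho=\langle\partial_z,\nu\rangle$. The Christoffel form of $S$ in the coordinates $x,y$ is $B(v)=2\theta(v)v+d^2f(v)\,\xi$, where $\xi$ is the tangential part of $\partial_z$. Thus
\[C(v)=\rho\,d^3f(v)+d\rho(v)\,d^2f(v)-2Q(v,B(v)),\]
and the last two terms are divisible by $Q(v)$.
\end{proof}

So a tangent line has at least $4$-point contact iff $Q=C=0$ on it, and $F$ is the curve of inflections of the asymptotic IDE (cf.\,\cite{Uribe}). Up to a nonvanishing factor, $\sigma$ is the resultant of $d^2f$ and $d^3f$, which is Salmon's equation of $F$ \cite{Salmon}.

\term{Multiplicity}
The \emph{multiplicity} of a flecnode on a curve $\g\subset S$ is the order of vanishing of $\sigma\circ\g$. It is a projective invariant. We write $F(\g)$ for the sum $I(\g)$ of these multiplicities.

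\term{Reduced Surfaces}
We say that $S$ is \emph{reduced} if $d\sigma$ vanishes at only finitely many points of $F$.

A generic surface is reduced. Indeed, the resultant is an irreducible polynomial in the $3$-jet, so the singular set of its zero locus has codimension at least two, and Thom's transversality theorem applies.

At elliptic points the roots of $Q$ are complex conjugate, so $\sigma$ does not change sign near them. Hence the regular zeros of $\sigma$ all belong to $F$. For a reduced surface, the compact set $F$ is therefore a smooth curve outside a finite set.

\term{Index of a Flecnode on a Curve}
Consider a hyperbolic flecnode of multiplicity one on $\g$. Present $S$ at this point in Monge form $z=f(x,y)$, with the line of $4$-point contact as the $x$-axis. Write $f_{ij}$ for $\partial_x^i\partial_y^jf(0,0)$, so that $f_{20}=f_{30}=0$ and $f_{11}\neq0$. If $\g$ has direction $(s,1)$, the \emph{index} of the flecnode is
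\begin{equation}\label{eq:index}
\sign\left(3f_{21}^2-2f_{11}f_{31}-2sf_{11}f_{40}\right).
\end{equation}
We shall see in \S\,\ref{proofs} that it is a local degree, equal to $\pm1$ and independent of the coordinates. The expression $3f_{21}^2-2f_{11}f_{31}$ is the one which vanishes at the lips and bec-\`a-bec transitions of \cite{Uribe}.

\section{The Theorems on Closed Surfaces}\label{theorems}

The multiplicity of an inflection of a plane curve is the order of vanishing of its curvature. An inflection of multiplicity one is \emph{ordinary}.

\begin{theorem}\label{th:sturm}
Let $\g$ be a component of a transverse plane section of $S$. Then $F(\g)$ is at least the number of inflections of $\g$, counted with multiplicities.
\end{theorem}

\begin{theorem}\label{th:index}
Suppose moreover that the inflections of $\g$ are ordinary, and that the flecnodes on $\g$ are hyperbolic and of multiplicity one. Then the sum of their indices equals the number of inflections of $\g$.
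\end{theorem}

\begin{theorem}\label{th:mobius}
Let $S$ be an odd surface.

\noindent $(a)$ Every plane transverse to $S$ contains at least three flecnodes, counting multiplicities.

\noindent $(b)$ If $S$ is reduced, almost every plane contains at least three distinct flecnodes, and $F$ has length at least $3\pi$.

\noindent $(c)$ If $S$ is reduced and $F$ has length $3\pi$, then $F$ is the union of three lines.
\end{theorem}

\begin{theorem}\label{th:eight}
Let $S$ be connected with all points hyperbolic. Suppose that $x\in S$ is not a flecnode, and that its tangent plane $T_x$ is tangent to $S$ nowhere else. Then $S\cap T_x$ contains two simple closed curves meeting only at $x$, and each of them carries at least four flecnodes, counting multiplicities.
\end{theorem}

The condition on $T_x$ holds for almost every $x$. Indeed, $x\mapsto T_x$ is an immersion, and its self-intersections are transverse because its tangent plane at $T_x$ is dual to $x$.

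\begin{theorem}\label{th:regions}
The closure of every component of the hyperbolic domain contains a flecnode. A connected surface without flecnodes is an ovaloid in an affine chart.
\end{theorem}

Thus, on an evolving surface, a hyperbolic region never loses its last flecnodal curve, although a closed flecnodal curve can disappear in a lips transition.

\term{Rim and Outline}
The \emph{rim} of $S$ seen from a point $p$ is $R_p=\{x\in S: p\in T_x\}$. For $p\notin S$, its projection from $p$ is the \emph{outline}. We call $p\notin S$ a \emph{regular viewpoint} if the following conditions hold:
\begin{itemize}\itemsep0pt
\item no line through $p$ has $4$-point contact with $S$;
\item the lines through $p$ have $3$-point contact only at hyperbolic points;
\item no parabolic point of $R_p$ is a flecnode.
\end{itemize}
The rim is then a smooth curve. Its points of $3$-point contact give the cusps of the outline, and its parabolic points give the inflections.

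\begin{theorem}\label{th:outline}
Let $\g$ be a component of the rim from a regular viewpoint. If its outline has $i$ inflections and $j$ cusps, then $F(\g)\geq|i-j|$.
\end{theorem}

\subsection{Two Further Consequences}

\noindent\textbf{Segre's count}. Suppose that $S$ contains the $x$-axis. Then $f_{40}=0$, and the index \eqref{eq:index} does not depend on the plane. It is minus the sign of the Schwarzian derivative of $x\mapsto f_y(x,0)$, the slope of the tangent plane along the line.

On a nonsingular cubic this slope is a rational function of degree two. Its Schwarzian is negative when its critical points are real (a \emph{hyperbolic} line) and positive when they are not (an \emph{elliptic} line). A nonsingular plane cubic has exactly three real inflections. So Theorem\,\ref{th:index}, with Example\,\ref{ex:cubic}, gives back Segre's theorem \cite{Segre}: the hyperbolic lines outnumber the elliptic ones by three.

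\medskip
\noindent\textbf{A Sturm theorem}. An odd function $f$ on $\sph^2$ defines the odd surface $\{[u:f(u)]:u\in\sph^2\}$. Over a great circle lies the transverse plane section $[\cos t:\sin t:f(t)]$, $t\in\R/\pi\Z$. Its inflections are the zeros of $f''+f$.

Suppose that $f(t)$ has no harmonics of orders $3,5,\dots,m-2$, where $m\geq3$ is odd. By the Sturm--Hurwitz theorem, a function with no harmonics of order less than $m$ has at least $2m$ zeros on $[0,2\pi)$ \cite{OTbook}. This applies to $f''+f$. So, by Theorem\,\ref{th:sturm}, \emph{the section carries at least $m$ flecnodes}, counting multiplicities.

\section{From Sections to Tangencies: Preparatory Results}\label{prep}

\subsection{The Signs of the Tangencies}

We lift a curve $\g\subset S$ locally to $\sph^3\subset\R^4$. Its Darboux frame satisfies
\begin{equation}\label{eq:darboux}
\g'=e,\qquad e'=-\g+kn+q\nu,\qquad n'=-ke+\tau\nu,\qquad \nu'=-qe-\tau n .
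\end{equation}

\begin{lemma}\label{lem:sections}
Let $\g\subset S$ be an immersed curve lying in a plane $\Pi$.

\noindent $(a)$ Where $\Pi$ is transverse to $S$, the tangencies of $\g$ are its inflections, with the same multiplicities, and they are positive.

\noindent $(b)$ Suppose $\Pi$ is tangent to $S$ at a point of $\g$ which is not a flecnode. Then this point is a simple positive tangency, and it is not an inflection of $\g$.
\end{lemma}

\begin{proof}
Let $m\in\R^4$ be the unit normal of $\Pi$. Along $\g$ we have $m=\alpha n+\beta\nu$, with $\alpha^2+\beta^2=1$. From $\langle e',m\rangle=0$ we get
\begin{equation}\label{eq:plane}
k\alpha+q\beta=0 .
\end{equation}
The curvature of $\g$ in $\Pi$ is $\kappa=\langle e',\beta n-\alpha\nu\rangle=k\beta-q\alpha$.

$(a)$ Here $\alpha\neq0$. So $k=-q\beta/\alpha$ and $\kappa=-q/\alpha$. By \eqref{eq:basic}, $c=q'+(2\tau\beta/\alpha)\,q$.

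$(b)$ Here $\alpha=0$, so $q=0$, and $c\neq0$ because the point is not a flecnode. By \eqref{eq:darboux}, $\alpha'=\tau\beta$. Differentiating \eqref{eq:plane} gives $k\tau=-q'$ at our point. Then \eqref{eq:basic} gives $c=3q'$. In particular $q'\neq0$, so $k\neq0$ and $\kappa\neq0$.
\end{proof}

\begin{lemma}\label{lem:rim}
Let $\g$ be a component of the rim from a regular viewpoint $p$. Its tangencies are its parabolic points, which are simple and positive, and the points over the cusps, which are simple and negative.
\end{lemma}

\begin{proof}
Let $b=b_1e+b_2n\neq0$ be the part of $p$ tangent to $S$. It is the direction of the line to $p$. Differentiating $\langle\nu,p\rangle=0$ gives
\begin{equation}\label{eq:rim}
Q(e,b)=qb_1+\tau b_2=0 .
\end{equation}
At a parabolic point $Q$ has rank one and $Q(b)\neq0$. So $e$ spans the kernel of $Q$, and $q=\tau=0$. Hence $q'=c\neq0$.

At a nonparabolic point, \eqref{eq:rim} shows that $q=0$ iff $b_2=0$, that is, iff $Q(b)=0$. These are the points over the cusps, and $c\neq0$ at them. By \eqref{eq:darboux}, $b_2'=-kb_1$. Differentiating \eqref{eq:rim} at such a point gives $q'=k\tau$. Then \eqref{eq:basic} gives $q'=-c$.
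\end{proof}

\subsection{Tangent Sections of a Hyperbolic Surface}

\begin{proposition}\label{prop:two}
Let $S$ be connected with all points hyperbolic, and let $T_x$ be tangent to $S$ only at $x$. Then the two branches of $S\cap T_x$ at $x$ lie on two different smooth simple closed curves, both non-contractible in $T_x$.
\end{proposition}

\begin{proof}
An orientation of $\RP^3$ distinguishes the two asymptotic directions, \emph{left} and \emph{right}, by the sense in which the tangent plane turns along them. So $\chi(S)=0$. The Klein bottle does not embed in $\RP^3$ \cite{BW}, so $S$ is a torus. We identify it with $\R^2/\Z^2$.

\medskip\noindent\textbf{Step 1: the rims.}
The rim $R_p$ is the zero set of $x\mapsto G(x,p)=\langle\nu(x),p\rangle$. The differential of this function is $-Q(b,\cdot)$, where $b$ is the part of $p$ tangent to $S$ at $x$. Since $Q$ is nondegenerate, $R_p$ is singular at $x$ only if $p=x$.

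So the rims $R_p$, $p\notin S$, are smooth curves which vary by isotopy. For $p\in S$, the Hessian at $x=p$ is $Q$, and the only singularity of $R_p$ is a node at $p$. When $p$ crosses $S$, the rim undergoes a Morse surgery at this node.

Let $Z=\{(x,y)\in S\times S: y\in T_x\}$. The function $G$ on $S\times S$ is critical along the diagonal, with transverse Hessian $Q$. By the Morse lemma with parameters, near the diagonal $Z$ consists of two smooth sheets, left and right, crossing along it. Separating the sheets gives a closed $3$-manifold $\hat Z$ which contains two copies $\Delta_\ell$, $\Delta_r$ of the diagonal.

The projection $\hat Z\to S$, $(x,y)\mapsto y$, is a submersion, hence a fibration. Its fibre is $R_y$ with the two branches separated, and $\Delta_\ell$, $\Delta_r$ are sections. Since $S$ is connected, these sections lie on the same circle of the fibre either for all $y$ or for no $y$.

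\medskip\noindent\textbf{Step 2: they lie on different circles.}
Suppose not. Then the component of $R_y$ through $y$ is a figure eight, for every $y\in S$. Each of its two loops joins two adjacent half-branches of the node. So one Morse smoothing gives two disjoint circles $A$, $B$, and the other gives one circle, homologous to $A+B$ modulo $2$.

On a torus, a simple closed curve is contractible iff it is null-homologous modulo $2$, and disjoint non-contractible ones are homologous modulo $2$. Hence \emph{one or three of these three circles are contractible}.

Consider the pairs $(p,D)$, where $p\notin S$ and $D$ is a component of $R_p$ contractible in $S$. They form a finite covering of each of the two components of $\RP^3\setminus S$. Extend these coverings to the closures of the two components. A boundary point is a point $y\in S$ together with a contractible loop, the limit of $D$. There are two kinds of such loops:
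\begin{itemize}\itemsep0pt
\item a smooth component of $R_y$, which occurs once from each side of $S$;
\item a loop of the figure eight, or the whole figure eight.
\end{itemize}
Glue the boundary points of the first kind in pairs. We obtain a compact $3$-manifold $Y$, and the projection $\partial Y\to S$ is a covering with an odd number of sheets.

Define $h:Y\to S$ as follows. Lift the contractible loop $D$ to $\R^2$, take the centre of the smallest disc containing the lift, and project this centre to the torus. The map $h$ is continuous.

At a point of $\partial Y$ over $y$, the loop passes through $y$ once or twice. Move the centre along a segment to the mean of the corresponding one or two lifts of $y$. This mean projects to $y+a$, where $a\in(\frac12\Z^2)/\Z^2$ is locally constant. So on each component of $\partial Y$, the map $h$ is homotopic to the covering projection followed by a translation. Thus $h|_{\partial Y}$ has odd degree. This is impossible, since $h$ extends to the compact manifold $Y$.

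\medskip\noindent\textbf{Step 3: the sections.}
The circles of the fibres which meet $\Delta_\ell$ form a connected component of $\hat Z$. By Step 2, it does not contain $\Delta_r$.

Now fix $x$ as in the statement. The section $S\cap T_x=\{y:(x,y)\in Z\}$ is smooth except for the node at $x$. With its branches separated, it is a closed $1$-manifold in $\hat Z$, and the two branches lie in different components of $\hat Z$. So they belong to different simple closed curves. These curves meet only at $x$, transversely. Their intersection number modulo $2$ in $T_x$ is one, so neither is contractible in $T_x$.
\end{proof}

\section{Proofs of the Theorems on Closed Surfaces}\label{proofs}

\subsubsection*{Proof of Theorems\,\ref{th:sturm} and \ref{th:outline}}
Theorem\,\ref{th:sturm} follows from Lemma\,\ref{lem:sections}\,$(a)$ and Theorem\,\ref{th:rolle}\,$(a)$. Theorem\,\ref{th:outline} follows from Lemma\,\ref{lem:rim} and Theorem\,\ref{th:rolle}\,$(b)$. \qed

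\subsubsection*{Proof of Theorem\,\ref{th:index} (The sum of the indices)}
Each flecnode on $\g$ carries exactly one inflection element. It is not tangent to $\g$, for otherwise $q=c=0$ there, which gives a non-ordinary inflection. Near this element, $\Gamma$ is a smooth curve on which $C$ has a simple zero. We compute the local degree of $w$ at it.

Changing the sign of $n$ or of $\nu$ reverses the orientation \eqref{eq:orientation} and changes the sign of $w$, so it preserves the local degree. We may thus assume that $(e,n)$ is positive in the $(x,y)$-plane of \eqref{eq:index}, and that $\nu$ points upwards. Write $e=e_2\,(s,1)$. On the direction $(1,p)$, the forms $d^2f$ and $d^3f$ take the values
\[a=f_{xx}+2f_{xy}p+f_{yy}p^2,\qquad \ell=f_{xxx}+3f_{xxy}p+3f_{xyy}p^2+f_{yyy}p^3 .\]
On the surface $a=0$, at the origin, we have
\[dp=-\frac{f_{21}}{2f_{11}}\,dy,\qquad
d\ell=f_{40}\,dx+\Bigl(f_{31}-\frac{3f_{21}^2}{2f_{11}}\Bigr)dy .\]
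By Lemma\,\ref{lem:monge}, $C$ is a positive multiple of $\ell$ on $\Gamma$. Also, $\dot t=-Q_\varphi$ has the sign of $-f_{11}$, and $\sin\varphi$ has the sign of $-e_2$. The function $-1/w=-C/\sin\varphi$ is a positively oriented coordinate near $\infty$. Its derivative along $\Gamma$ has the sign of
\[-2f_{11}\,\frac{d\ell(e)}{e_2}=3f_{21}^2-2f_{11}f_{31}-2sf_{11}f_{40}.\]
So the local degree is the index.

Make the pair regular by Lemma\,\ref{lem:sard}. For small $\delta$, these simple inflection elements persist with their local degrees, and no others appear. By Lemmas\,\ref{lem:degree} and \ref{lem:sections}\,$(a)$, the sum of the local degrees is the number of inflections. \qed

\subsubsection*{Proof of Theorem\,\ref{th:mobius} (M\"obius theorem for surfaces)}
$(a)$ A transverse section is a disjoint union of simple closed curves, and it meets a generic line of its plane in an odd number of points. So one of the curves is non-contractible. By the theorem of M\"obius it has at least three inflections, and Theorem\,\ref{th:sturm} applies.

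\medskip\noindent
$(b)$ Write $F=F_0\cup V$, where $V$ is the finite set of points of $F$ with $d\sigma=0$, and $F_0$ is a smooth curve. Call a plane \emph{good} if it misses $V$ and is transverse to $F_0$. By Sard's theorem, almost every plane is good and transverse to $S$. The flecnodes in such a plane have multiplicity one, so at least three of them are distinct. By Crofton's formula, the length of $F$ is $\pi$ times the mean number of points of $F$ in a plane.

\medskip\noindent
$(c)$ Now almost every plane meets $F$ in exactly three points. The good planes form an open set on which the number of points is locally constant. So \emph{every good plane meets $F$ in exactly three points}.

Suppose that $F_0$ has nonzero curvature, as a space curve, at some point. Let $W$ be the surface of pairs $(y,\Pi)$, where $y\in F_0$ and the plane $\Pi$ contains the tangent line of $F_0$ at $y$. Map $W$ to the dual space by $(y,\Pi)\mapsto\Pi$. If $m$ is the normal of $\Pi$, then $\langle m,y\rangle=\langle m,dy\rangle=0$, and so $\langle dm,y\rangle=0$. Hence, wherever this map is an immersion, the tangent plane of its image is dual to $y$.

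The map is an immersion near a pair where the tangency of $\Pi$ and $F_0$ is quadratic. Let $\Sigma$ be the embedded image of a small neighbourhood of such a pair.

We claim that almost every $\Pi\in\Sigma$ misses $V$ and is tangent to $F_0$ only once. The image of the non-immersive points of $W$ has area zero. Two immersed surfaces have the same tangent plane at almost every common point, with respect to area. So the image of the rest of $W$ meets $\Sigma$ in a set of area zero. For the same reason, so do the planes dual to the points of $V$. This proves the claim.

Such a plane $\Pi$ meets $F$ at one quadratic tangency and at $r$ transverse points, for some $r$. Near it there are good planes with $r$ points and with $r+2$ points. This is a contradiction, so $F_0$ is locally straight.

Thus $F$ is a finite union of lines and of segments with ends in $V$. Let $y\in V$. Shifting a generic plane through $y$ in the two directions gives good planes. So equally many edges leave $y$ on the two sides of that plane. If an edge at $y$ had no opposite edge, then turning the plane across it would destroy this equality. So $F$ is a union of lines, and there are three of them. \qed

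\subsubsection*{Proof of Theorem\,\ref{th:eight} (Eight flecnodes)}
Let $\g$ be one of the two curves of Proposition\,\ref{prop:two}. By the theorem of M\"obius it has at least three inflections. By Lemma\,\ref{lem:sections}, they are tangencies different from $x$, the point $x$ is a further tangency, and all the tangencies of $\g$ are positive. Theorem\,\ref{th:rolle}\,$(a)$ gives $F(\g)\geq4$. \qed

\subsubsection*{Proof of Theorem\,\ref{th:regions} (Hyperbolic regions)}
A point where $Q=0$ is a flecnode, because a real cubic form has a real root. So at a parabolic point which is not a flecnode, $Q$ has rank one and $C(v)\neq0$ for a unit vector $v$ in its kernel. There
\begin{equation}\label{eq:dK}
dK(v)=(\operatorname{tr}Q)\,C(v)\neq0 .
\end{equation}

Let $H$ be a component of the hyperbolic domain, and suppose that $\overline H$ contains no flecnode. By \eqref{eq:dK}, $\overline H$ has a neighbourhood $U$ such that $U\setminus\overline H$ is elliptic.

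Take a non-tangent plane through an asymptotic line at a point of $H$. Its section has $q=0$ and $q'=c\neq0$ at that point, that is, an ordinary inflection. After a small move, the plane is transverse to $S$ and the section still has an inflection in $H$.

Follow the section from this inflection in both directions. Either it closes up inside $\overline H$, or we can stop at two points of $U\setminus\overline H$ before leaving $U$. In both cases we get an admissible curve in $U$. By Lemma\,\ref{lem:sections}\,$(a)$ and Theorem\,\ref{th:rolle}\,$(a)$, it contains a flecnode, which must lie in $\overline H$. This is a contradiction.

So a surface without flecnodes has no hyperbolic points. By \eqref{eq:dK}, it has no parabolic points either. A closed connected surface in $\sph^3$ with definite second fundamental form bounds a convex body in an open hemisphere \cite{dCW}. Applied to a component of the lift of $S$, this gives the second statement. \qed

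\appendix
\section{The Bounds Are Sharp}\label{examples}

\begin{example}[three]\label{ex:cubic}
A line having $4$-point contact with a cubic surface lies on it. On a nonsingular non-ruled complex surface of degree $d$, the flecnodal divisor has degree $d(11d-24)$ \cite{Salmon}. For $d=3$ this is $27$, so each of the $27$ lines has multiplicity one. Hence a nonsingular real cubic is reduced.

The Fermat cubic $x_0^3+x_1^3+x_2^3+x_3^3=0$ has exactly three real lines. So it attains the bounds of Theorem\,\ref{th:mobius}.
\end{example}

\begin{example}[eight]
We use the linearisation of \cite{OT}. On the hyperboloid $z=xy$, take the angles $u,v\in\R/2\pi\Z$ with $x=\tan\frac u2$ and $y=\tan\frac v2$. Let $\Phi$ be an even smooth function on $\sph^3$ which equals $\cos2u+\cos2v$ on the hyperboloid. Let $S_\e$ be given on $\sph^3$ by $x_0x_3-x_1x_2=\e\Phi$. In the affine chart $x_0=1$ it is the graph
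\[z=xy+\e g+O(\e^2),\qquad g=(1+x^2)(1+y^2)(\cos2u+\cos2v).\]
On the asymptotic direction near the $x$-axis, $d^3f$ takes the value $\e g_{xxx}+O(\e^2)$, where
\[g_{xxx}=\frac{8(1+y^2)}{(1+x^2)^2}\,(\Phi_{uuu}+\Phi_u)=\frac{48(1+y^2)}{(1+x^2)^2}\,\sin2u .\]
The other asymptotic direction is symmetric. The translations of $u$ and $v$ are induced by isometries, so the same computation applies over the whole torus. Thus $\sigma/\e^2$ converges smoothly to a nonvanishing multiple of $\sin2u\,\sin2v$.

Fix $(u_0,v_0)$ with $\sin2u_0\,\sin2v_0\neq0$. As $\e\to0$, the tangent section of $S_\e$ at the corresponding point consists of two curves converging smoothly to the rulings $u=u_0$ and $v=v_0$. So for small $\e\neq0$ it contains exactly eight flecnodes, all of multiplicity one.
\end{example}

{\small
\begin{thebibliography}{99}

\bibitem{Arnold} \textbf{Arnold V.I.}, \emph{Remarks on the parabolic curves on surfaces and on the higher-dimensional M\"obius--Sturm theory}, Funct. Anal. Appl. \textbf{31}:4 (1997) 227--239.

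\bibitem{BW} \textbf{Bredon G.E., Wood J.W.}, \emph{Non-orientable surfaces in orientable $3$-manifolds}, Invent. Math. \textbf{7} (1969) 83--110.

\bibitem{dCW} \textbf{do Carmo M.P., Warner F.W.}, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970) 133--144.

\bibitem{FK} \textbf{Finashin S., Kharlamov V.}, \emph{Abundance of real lines on real projective hypersurfaces}, Int. Math. Res. Not. (2013), no.\,16, 3639--3646.

\bibitem{KU} \textbf{Kazarian M., Uribe-Vargas R.}, \emph{Characteristic points, fundamental cubic form and Euler characteristic of projective surfaces}, Mosc. Math. J. \textbf{20}:3 (2020) 511--530.

\bibitem{Koenderink} \textbf{Koenderink J.J.}, \emph{What does the occluding contour tell us about solid shape?}, Perception \textbf{13} (1984) 321--330.

\bibitem{Mobius} \textbf{M\"obius A.F.}, \emph{\"Uber die Grundformen der Linien der dritten Ordnung}, Abh. K\"onigl. S\"achs. Ges. Wiss., Math.-Phys. Kl. \textbf{1} (1852) 1--82.

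\bibitem{OkT} \textbf{Okonek Ch., Teleman A.}, \emph{Intrinsic signs and lower bounds in real algebraic geometry}, J. Reine Angew. Math. \textbf{688} (2014) 219--241.

\bibitem{OTbook} \textbf{Ovsienko V., Tabachnikov S.}, \emph{Projective Differential Geometry Old and New}, Cambridge Univ. Press, 2005.

\bibitem{OT} \textbf{Ovsienko V., Tabachnikov S.}, \emph{Hyperbolic Carath\'eodory conjecture}, Proc. Steklov Inst. Math. \textbf{258} (2007) 178--193.

\bibitem{Panov1} \textbf{Panov D.A.}, \emph{Parabolic curves and gradient mappings}, Proc. Steklov Inst. Math. \textbf{221} (1998) 261--278.

\bibitem{Panov2} \textbf{Panov D.A.}, \emph{Special points of surfaces in the three-dimensional projective space}, Funct. Anal. Appl. \textbf{34}:4 (2000) 276--287.

\bibitem{Salmon} \textbf{Salmon G.}, \emph{A Treatise on the Analytic Geometry of Three Dimensions}, 4th ed., Dublin, 1882.

\bibitem{Segre} \textbf{Segre B.}, \emph{The Non-singular Cubic Surfaces}, Clarendon Press, Oxford, 1942.

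\bibitem{Ugodron} \textbf{Uribe-Vargas R.}, \emph{A projective invariant for swallowtails and godrons, and global theorems on the flecnodal curve}, Mosc. Math. J. \textbf{6}:4 (2006).

\bibitem{Uribe} \textbf{Uribe-Vargas R.}, \emph{Evolving surfaces and evolving implicit differential equations via contact geometry and singularities}, arXiv:2008.00967.

\end{thebibliography}}
\end{document}
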